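\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\Part}[1]{\medskip\noindent$\bullet$ {\bf #1}}
\DeclareMathOperator{\re}{Re}
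\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp Well-Posedness and Gibbs Measure for the SBO System]
{Sharp Global Well-Posedness and the Gibbs Measure for the Periodic Schr\"odinger-Benjamin-Ono System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every value $\g\ne0$ of the dispersion parameter, and under the sign condition for which the Gibbs measure exists, we prove that the periodic Schr\"odinger-Benjamin-Ono system is globally well-posed in $H^{1/2}\times L^2$ weakened by a factor $(\log|n|)^{-r}$, $0\le r\le1$. For $r>\frac12$ this space has full Gibbs measure, and the measure is invariant under the resulting deterministic flow. The range is optimal for every $\g$: uniqueness fails for $r>1$. In particular, the system is well-posed in $H^s\times H^{s-1/2}$ if and only if $s\ge\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

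We study the Cauchy problem for the Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{SBO}
\begin{cases} iu_t+u_{xx}=\alpha vu,\\ v_t+\g\mathcal Hv_{xx}=\beta(|u|^2)_x,\end{cases}
\qquad (x,t)\in\T\times\R .
\end{equation}
Here $\T=\R/2\pi\Z$, $u$ is complex, $v$ is real, $\mathcal H$ has symbol $-i\operatorname{sgn}(n)$, and $\alpha,\beta,\g\in\R\setminus\{0\}$. Funakoshi-Oikawa \cite{FO} derived \eqref{SBO} for a short surface wave coupled to a long internal wave.

The mean of $v$, the $L^2$ norm of $u$, and the Hamiltonian
\[H(u,v)=\frac12\int|u_x|^2-\frac{\alpha\g}{4\beta}\int(|\partial_x|^{\frac12}v)^2+\frac\alpha2\int v|u|^2\]
are conserved. Throughout the paper we assume
\begin{equation}\label{sign}\alpha\g/\beta<0,\end{equation}
which makes the quadratic part of $H$ nonnegative. For $\nu,B>0$ one can then define the Gibbs measure
\begin{equation}\label{gibbs}
d\mu=Z^{-1}\mathbf 1_{\{\|\widehat u\|_{\ell^2}\le B,\ |\widehat v(0)|\le B\}}\,e^{-\nu H(u,v)}\,du\,dv .
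\end{equation}
Its samples lie in $\mathrm H^s:=H^s\times H^{s-\frac12}$ for $s<\frac12$, but not for $s=\frac12$.

Let us review the well-posedness theory. On the line, Bekiranov-Ogawa-Ponce \cite{BOP} obtained local solutions in $\mathrm H^s$ for $s\ge0$, $|\g|\ne1$, and Angulo-Matheus-Pilod \cite{AMP} showed that they are global. Pecher \cite{P} treated $|\g|=1$, locally for $s>0$ and globally for $s>\frac13$. See also Domingues \cite{Dom}, and Dai-Forlano \cite{DF} for an extended system and a recent account.

On the circle, the results that we know of require $|\g|\ne1$. The system is locally well-posed for $s\ge\frac12$ and globally well-posed in the energy space $\mathrm H^1$ \cite{AMP}. The closest work to ours is that of Oh \cite{Oh}. He constructed local solutions in a Sobolev space with an additional Fourier-Lebesgue norm, and deduced that $\mu$ is invariant and that $\mu$-almost every solution is global. He also showed that the solution map is not $C^2$ on $\mathrm H^s$ for $s<\frac12$, and not $C^2$ for any $s$ when $|\g|=1$. This rules out Picard iteration, but not a continuous flow.

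We locate the threshold for a continuous flow on a logarithmic scale. Let $\ell(x)=\log(e^4+|x|)$, and for $r\ge0$ define $X_r$ by
\[\|(u,v)\|_{X_r}^2=\sum_{n\in\Z}\ell(n)^{-2r}\big(\jb n|\widehat u(n)|^2+|\widehat v(n)|^2\big),\qquad \jb n=1+|n| .\]
Thus $\mathrm H^{1/2}=X_0\subset X_r\subset\mathrm H^s$ for all $s<\frac12$.

\begin{theorem}\label{THM:ill}
Assume \eqref{sign} and let $r>1$. For any $T\in(0,1]$ and $\eta>0$, there are two distinct solutions of \eqref{SBO} in $C([0,T];X_r)$, of norm at most $\eta$, with the same initial data. Both are limits in $C([0,T];X_r)$ of smooth solutions. In particular, the solution map has no continuous extension to a neighborhood of $0$ in $X_r$, or in $\mathrm H^s$ for any $s<\frac12$.
\end{theorem}

The value $r=1$ can be explained as follows. There are infinitely many nearly resonant triples of Fourier modes. At frequency $N$, a Schr\"odinger mode of amplitude $a$ in such a triple is unstable with rate $\sqrt Na$, and in $X_r$ this rate is at most of order $(\log N)^r$. A perturbation of size $N^{-C}$ thus needs a time $(\log N)^{1-r}$ to become visible. If $r>1$, these times are summable along $N_{j+1}\approx N_j^G$, so a perturbation can travel from infinite frequency to a fixed one in finite time. If $r\le1$, the amplification is at most $N^{Ct}$, which is harmless for small $t$. Accordingly, we have the following result.

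\begin{theorem}\label{THM:GWP}
Assume \eqref{sign}. Let $X=X_r$ with $0\le r\le1$, or $X=\mathrm H^s$ with $s\ge\frac12$. For every initial datum in $X$, \eqref{SBO} has a solution in $C(\R;X)$, which is unique in $L^\infty_{\rm loc}(\R;X_1)$. For every $T$, it is the limit in $C([-T,T];X)$ of the Galerkin approximations, and it depends continuously on the datum in that space. In $X_r$, its norm is at most $\exp(C\jb t^{1/(1-r)})$ if $r<1$, and $\exp\exp(C\jb t)$ if $r=1$.
\end{theorem}

Hence \eqref{SBO} defines a group $\Phi^t$ of homeomorphisms of $X$. This range of spaces reaches the Gibbs measure.

\begin{theorem}\label{THM:inv}
Assume \eqref{sign} and let $\frac12<r\le1$. For all $\nu,B>0$, the Gibbs measure $\mu$ is a probability measure on $X_r$, and it is invariant under the global continuous flow $\Phi^t$ on $X_r$.
\end{theorem}

All three theorems include $|\g|=1$. In contrast with \cite{Oh}, global existence has no exceptional set and does not use the measure.

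The proofs use several known ideas. These are normal forms and differentiation by parts \cite{Sh,BIT}, modified energies \cite{CKSTT}, the logarithmic arguments of Brezis-Gallou\"et \cite{BG} and Yudovich \cite{Y}, and the use of $\|u\|_{L^2}$ to control the growth of $v$ \cite{CHT,AMP}. The measure is constructed in the manner of \cite{LRS,Bo,Oh}. As in \cite{AMP,Oh}, we find near resonances by Dirichlet's theorem. Three-wave dynamics were used in \cite{HKO} to disprove uniform continuity for another system. The picture of an error descending through infinitely many scales goes back to Lorenz \cite{Lo}, and an inverse cascade gives non-uniqueness for the Navier-Stokes equations in \cite{CP}. In our construction for $|\g|\ne1$, one scale triggers the next through a small nonlinear frequency shift of definite sign.

\section{Notations}

After reflecting $x$ and multiplying $u,v$ by constants, we may assume $\g>0$, $\alpha=1$, $\beta=-1$. With $v_*$ the mean of $v$, write
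\[u=e^{-iv_*t}\sum_{n\in\Z}u_ne^{inx},\qquad v=v_*+\sum_{k\ge1}\sqrt k\,(w_ke^{ikx}+\cj w_ke^{-ikx}).\]
Let $z=(u,w)=(z_p)$. A \emph{mode} $p$ is either a $u$-mode $n$, with $\omega_p=n^2$, or a $w$-mode $k$, with $\omega_p=\g k^2$. Its size is $|p|$. The spaces $\mathrm H^s$ and $X_r$ become the $\ell^2$ spaces with weights $\jb p^s$ and $\jb p^{1/2}\ell(p)^{-r}$. We denote the former by $h^s$. Projections in $|p|$ are denoted by $P_N$, $P_{\le N}$, etc.

A \emph{triad} $\tau=(m,k,n)$ consists of a $w$-mode $k$ and $u$-modes $m$ and $n=m+k$. The system becomes
\begin{equation}\label{eq}
i\dot z_p=\omega_pz_p+Q_p(z),
\end{equation}
where each triad contributes $\sqrt k\,w_ku_m$ to $Q_n$, $\sqrt k\,\cj w_ku_n$ to $Q_m$, and $\sqrt k\,\cj u_mu_n$ to $Q_k$. We write $Q(\cdot,\cdot)$ for the associated symmetric real-bilinear map. The Hamiltonian is a positive multiple of
\[\sum_p\omega_p|z_p|^2+V,\qquad V=v_*\|u\|_{\ell^2}^2+2\re\sum_\tau\sqrt k\,T_\tau,\qquad T_\tau=\cj u_nw_ku_m .\]
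Set $N_\tau=\max(|m|,k,|n|)$ and
\begin{equation}\label{d}
\Omega_\tau=n^2-m^2-\g k^2=kd,\qquad d=d_\tau=2m+(1-\g)k=2n-(1+\g)k .
\end{equation}
Then $N_\tau\sim k+|d|$, and at least two modes of $\tau$ have size $\ge N_\tau/2$. We call $\tau$ \emph{resonant} if $|d|<c_\g$, where $c_\g=\frac12\min(1,\g,|1-\g|)$ for $\g\ne1$ and $c_1=\frac12$. A resonant triad has $n\sim k$, and is determined by $k$ and also by $n$. If $\g=1$, it has $m=0$. If $\g\ne1$, it is determined by $m$ as well, $|m|\sim k$, and $m$ has the sign of $\g-1$.

If the three modes are restricted to dyadic ranges, the Cauchy-Schwarz inequality gives
\begin{equation}\label{tri}
\sum_\tau\sqrt k\,|f_mg_kh_n|\les(N_{\max}N_{\min})^{\frac12}\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\end{equation}
So the unrestricted sum converges on $h^s$, $s>\frac13$. Also, $|Q_p(z)|\les\jb p^{1/2}\|z\|^2_{h^{1/4}}$. Hence each coefficient of a solution in $L^\infty_tX_r$ is Lipschitz in time.

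A \emph{truncated solution} is a solution of the Galerkin system, which keeps the modes and triads of size at most $N_*$. This Hamiltonian ODE conserves $\|u\|_{\ell^2}$, so its solutions are global. No constant below depends on $N_*$.

Finally, let $z^+=z$ and $z^-=\cj z$. A monomial $\MM=c\,z_{p_1}^\pm\cdots z_{p_l}^\pm$ in the equation for $z_p$ has \emph{inputs} $p_i$, \emph{output} $p=\sum\pm p_i$, and \emph{phase} $\varphi=\sum\pm\omega_{p_i}-\omega_p$. If $\varphi\ne0$, then
\begin{equation}\label{ibp}
\MM=(i\partial_t-\omega_p)(\MM/\varphi)-\MM'/\varphi,
\end{equation}
where $\MM'$ is the sum of the terms obtained by replacing one factor $z_q^\pm$ by $\pm Q_q^\pm$.

\section{Global Well-Posedness in the Logarithmic Sobolev Space}

Theorem \ref{THM:GWP} follows from an a priori bound and a difference estimate.

\begin{proposition}\label{PROP:ap}
Let $X$ be as in Theorem \ref{THM:GWP}. Truncated solutions with data in a bounded subset of $X$ are bounded in $C([-T,T];X)$, and for $|t|\le T$ and $R\ge1$ they satisfy
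\begin{equation}\label{tail}
\|P_{\ge CR}z(t)\|_X^2\les\|P_{\ge cR}z(0)\|_X^2+R^{-1/5}.
\end{equation}
In $X_r$ they obey the growth bounds of Theorem \ref{THM:GWP}.
\end{proposition}

\begin{proposition}\label{PROP:diff}
Let $z,\wt z\in L^\infty([0,T];X_1)$ solve \eqref{eq}. Then, for all $R\ge2$,
\[\|z(t)-\wt z(t)\|_{\ell^2}^2\le C\big(\|z(0)-\wt z(0)\|_{\ell^2}^2+R^{-1/2}\big)R^{Ct},\]
where $C$ depends only on $\g$, $T$ and the norms of $z,\wt z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
Letting $R\to\infty$ in Proposition \ref{PROP:diff} gives uniqueness for $t<1/(2C)$, and hence for all times by iteration and time reversal. By Proposition \ref{PROP:ap}, the truncated solutions with data $P_{\le N_*}z(0)$ are bounded in $X$ and have uniformly small tails. Each coefficient is uniformly Lipschitz in $t$, so the family is precompact in $C([-T,T];X)$. Every limit point solves \eqref{eq}, and by uniqueness the whole family converges. The bounds of Proposition \ref{PROP:ap} pass to the limit. The same compactness argument, applied to a convergent sequence of data, gives continuous dependence.
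\end{proof}

We need one lemma for Proposition \ref{PROP:ap}. Put $K_\tau=\sqrt k\,N_\tau^{-1}\ell(\min(k,|d|))^{-2r}$.

\begin{lemma}\label{LEM:K}
Let $0\le r\le1$ and $A=2+\|z\|_{X_r}$. With constants depending on $\|u\|_{\ell^2}$,
\begin{gather}
|Q_p(z)|\les A\,\ell(A)^r\ell(p)^r,\label{Qp}\\
\sum_{N_\tau\ge R}K_\tau\ell(N_\tau)^r\big(|w_ku_m|+|w_ku_n|+|u_mu_n|\big)\les\min(A,A^2R^{-1/5}).\label{Ksum}
\end{gather}
\end{lemma}

\begin{proof}
In $Q_k=\sqrt k\sum\cj u_mu_{m+k}$ one factor has frequency at least $k/2$, so $|Q_k|\les A\ell(k)^r$. For a $u$-mode, Cauchy-Schwarz and $\ell(k)\le\ell(n)+\ell(n\pm k)$ give $|Q_n|\les A(\ell(n)^r+\|\ell^ru\|_{\ell^2})$. Splitting at frequency $A^4$, we get $\|\ell^ru\|_{\ell^2}\les\ell(A)^r$. This proves \eqref{Qp}.

Let $\rho_\tau=N_\tau/\jb{\min(k,|d|)}$. Then
\[K_\tau\ell(N_\tau)^r\les\sqrt k\,\ell(N_\tau)^{-r}\cdot N_\tau^{-1}\rho_\tau^{1/8}.\]
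The first factor is controlled by the $X_r$ weight of $w_k$, and also by that of the higher of the two $u$-modes. We attach it to that mode. The other factor of each product is then a coefficient of $u$.

Regard $N_\tau^{-1}\rho_\tau^{1/8}$ as a kernel in two modes of $\tau$, with sizes $\sim N\sim N_\tau$ and $\sim N'\les N$. There are $O(NN')$ such triads, and $\sum_{N_\tau\sim N}\rho_\tau^{1/2}\les N^2$. By Cauchy-Schwarz, this block has Hilbert-Schmidt norm $O((N'/N)^{1/4})$. So the kernel is bounded on $\ell^2$, which gives the bound $A$. Using $\|u\|_{h^{1/4}}\les A$ instead, each block contributes $O(A^2N^{-1/4})$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:ap}]
For a nondecreasing $\psi\ge0$, let
\[E_\psi=\sum_n\psi(|n|)|u_n|^2+\sum_k\psi^*(k)|w_k|^2,\qquad\psi^*(k)=\psi\big(\tfrac{1+\g}2k\big)-\psi\big(\tfrac{|1-\g|}2k\big).\]
The weight $\psi^*$ is chosen so that $\mathfrak m_\tau=\psi(|n|)-\psi(|m|)-\psi^*(k)$ vanishes when $d=0$; see \eqref{d}. We have $\dot E_\psi=2\sum\sqrt k\,\mathfrak m_\tau\im T_\tau$ and $\dot T_\tau=i\Omega_\tau T_\tau+T_\tau'$, where
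\[|T_\tau'|\le|Q_nw_ku_m|+|u_nQ_ku_m|+|u_nw_kQ_m| .\]
Therefore
\begin{equation}\label{mod}
\frac d{dt}\Big(E_\psi+2\sum_{d_\tau\ne0}\frac{\mathfrak m_\tau}{\sqrt k\,d_\tau}\re T_\tau\Big)=2\sum_{d_\tau\ne0}\frac{\mathfrak m_\tau}{\sqrt k\,d_\tau}\re T_\tau'.
\end{equation}

\Part{Part 1: $X=X_r$.} Take $\psi(x)=x\ell(x)^{-2r}$, so that $\frac12\ell^{-2r}\le\psi'\le\ell^{-2r}$ and $\psi^*\sim\psi$. Since $\ell^{-2r}$ is nonincreasing, $|\psi(|x|)-\psi(|y|)|\le2\psi(|x-y|)$. Comparing $n$ with $m$ gives $|\mathfrak m_\tau|\les\psi(k)$, and \eqref{d} gives $|\mathfrak m_\tau|\les\psi(|d|)$. So the coefficients in \eqref{mod} are $O(K_\tau)$.

By Lemma \ref{LEM:K}, the cubic correction is $O(A)$ and the right side is $O(A^2\ell(A)^r)$. Adding a constant depending on $\|u\|_{\ell^2}$, we obtain a quantity $\mathcal E\sim A^2$ with $|\dot{\mathcal E}|\les\mathcal E(\log\mathcal E)^r$. The growth bounds follow.

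Now replace $\psi$ by $(\psi-\psi(R))_+$. The bounds on $\mathfrak m_\tau$ still hold, and $\mathfrak m_\tau=0$ for $N_\tau\le cR$. The second bound in \eqref{Ksum} gives \eqref{tail}.

\Part{Part 2: $X=h^s$, $s>\frac12$.} The $h^{1/2}$ norm is bounded by Part 1, so
\[|z_p|+|Q_p|\les\min\big(1,\jb p^{\frac12-s}\|z\|_{h^s}\big).\]
Also $\|P_Nz\|_{\ell^1}\les N^{1/2-s}\|z\|_{h^s}$ and $\|P_{\le N}z\|_{\ell^1}\les\ell(N)$. Hence
\[\sum_{N_\tau\sim N}(|T_\tau|+|T'_\tau|)\les N^{1-2s}\ell(N)\|z\|_{h^s}^2 .\]
For $\psi=(x^{2s}-R^{2s})_+$ we have $|\mathfrak m_\tau|\les N_\tau^{2s-1}\min(k,|d|)$. The coefficients in \eqref{mod} are thus $O(N_\tau^{2s-3/2})$, and they vanish for $N_\tau\le cR$. Both sums are $O(R^{-1/3}\|z\|_{h^s}^2)$. For one large $R$, Gronwall's inequality bounds $\|z\|_{h^s}$. Then \eqref{tail} follows for all $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:diff}]
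Let $\dl=z-\wt z$, $\zeta=\frac12(z+\wt z)$ and $D=\|\dl\|_{\ell^2}$, so that $i\dot\dl=\omega\dl+2Q(\zeta,\dl)$. The terms containing $\zeta_m$ or $\zeta_k$ cancel in the derivative of $D^2$, and
\begin{equation}\label{D2}
\frac d{dt}D^2=-4\sum_\tau\sqrt k\,\im(\cj\zeta_n\dl_k\dl_m).
\end{equation}
The sums converge absolutely by \eqref{tri}. Splitting at frequency $R$, we have
\[\Theta:=D+\sum_{N\sim N'}N^{\frac12}\|P_N\zeta\|_{\ell^2}\|P_{N'}\dl\|_{\ell^2}\les D\log R+R^{-1/4}.\]
Since $|\dl_m|\le D$, the resonant triads contribute $O(D\Theta)$ to \eqref{D2}. For fixed $N_0$, the triads with $N_\tau\le N_0$ contribute $O(D^2)$.

We integrate the other terms by parts in time, as in \eqref{mod}. This produces coefficients $O(k^{-1/2}\jb d^{-1})$. We claim that
\begin{equation}\label{tri2}
\sum_\tau\frac{N_\tau^{3/4}}{\jb n^{1/4}\sqrt k\,\jb d}|f_ng_kh_m|\les\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
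\end{equation}
Indeed, the square of the kernel is $O(\jb d^{-2}+k^{-1}\jb d^{-1})$ for $k\les\jb n$, and $O(k^{-3/2})$ for $k\gg\jb n$. It is therefore summable in $k$, uniformly in $n$.

By \eqref{tri2}, the boundary terms are $O(N_0^{-3/4}D^2)$, and the new integrand is bounded by a multiple of
\[\|Q(z)+Q(\wt z)\|_{h^{-1/2}}D^2+\|\zeta\|_{h^{1/4}}\|Q(\zeta,\dl)\|_{h^{-3/4}}D .\]
Summing \eqref{tri} gives $\|Q(z)\|_{h^{-1/2}}\les\|z\|_{h^{1/3}}^2$. It also gives $\|Q(\zeta,\dl)\|_{h^{-3/4}}\les\Theta$. Here inputs of comparable size yield the sum in $\Theta$. Otherwise the output has the largest size $N$, and the contribution is $O(N^{-1/12}\ell(N)\|\zeta\|_{h^{1/3}}D)$. For $N_0$ large, we conclude that
\[D(t)^2\les D(0)^2+\int_0^t(D^2\log R+R^{-1/2})\,dt',\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Construction and Invariance of the Gibbs Measure}

\begin{proof}[Proof of Theorem \ref{THM:inv}]
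We absorb the normalizing constant of $H$ into $\nu$. The sizes of the two cutoffs play no role, and we denote both by $B$. Let $\rho$ be the product measure under which $u_0$ and $v_*$ are uniform on $\{|u_0|\le B\}$ and $[-B,B]$, and the other $z_p$ are complex Gaussians of variance $(\nu\omega_p)^{-1}$. Since $\sum n^{-1}\ell(n)^{-2r}<\infty$, we have $\rho(X_r)=1$.

By \eqref{tri}, $V$ is continuous on $X_r$. The meaning of \eqref{gibbs} is $d\mu=Z^{-1}G\,d\rho$, where $G=\mathbf 1_{\{\|u\|_{\ell^2}\le B\}}e^{-\nu V}$. Let $G_N(z)=G(P_{\le N}z)$, so that $G_N\to G$ pointwise.

Fix $u$ with $\|u\|_{\ell^2}\le B$, and set $\varrho_k=\sum_m\cj u_mu_{m+k}$. Then $|\varrho_k|\les\min(1,k^{-1/4}\|u\|_{h^{1/4}})$. The cubic part of $V$ is a centered Gaussian in $w$, with variance
\[\les\sum_kk^{-1}|\varrho_k|^2\les\log(2+\|u\|_{h^{1/4}}).\]
The same holds after truncation. Integrating first in $w$, we get
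\[\sup_N\int G_N^2\,d\rho\les\int(2+\|u\|_{h^{1/4}})^C d\rho<\infty .\]
Thus $G_N\to G$ in $L^1(\rho)$, and $0<Z<\infty$.

Let $\Phi_N^t$ be the Galerkin flow, including the phase $e^{-iv_*t}$. It preserves the Lebesgue measure, the truncated Hamiltonian, and the cutoffs. For bounded continuous $F$ on $X_r$, this gives
\[\int F(\Phi_N^tP_{\le N}z)\,G_N\,d\rho=\int F(P_{\le N}z)\,G_N\,d\rho .\]
By Theorem \ref{THM:GWP}, $\Phi_N^tP_{\le N}z\to\Phi^tz$ for every $z\in X_r$. Letting $N\to\infty$, we obtain $\int F\circ\Phi^t\,d\mu=\int F\,d\mu$.
\end{proof}

\section{Appendix: Non-Uniqueness in $X_r$ for $r>1$}

\begin{proposition}\label{PROP:ill}
Let $r>1$, $T\in(0,1]$, $\eta>0$. There are $c>0$ and $\eps_J\to0$ with the following property. For every large $J$ and all sufficiently large $N_*$, there are truncated solutions $z,\wt z$, with data supported in a finite set depending only on $J$, such that
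\[\sup_{[0,T]}\big(\|z\|_{X_r}+\|\wt z\|_{X_r}\big)\le\eta,\qquad\|z(0)-\wt z(0)\|_{\ell^2}\le\eps_J,\qquad\sup_{[0,T]}\|z-\wt z\|_{\ell^2}\ge c .\]
\end{proposition}

To deduce Theorem \ref{THM:ill}, apply the proposition with some $r'\in(1,r)$. The resulting family is precompact in $C([0,T];X_r)$. As $N_*\to\infty$ along a subsequence, we get solutions with trigonometric polynomial data, which are smooth by Theorem \ref{THM:GWP}. Then let $J\to\infty$ along a subsequence.

Fix $\kappa\in(1,r)$. We prove the proposition for $\g=1$ in Part 1, and for $\g\ne1$ in Parts 2--4.

\Part{Part 1: The case $\g=1$.}
The resonant part $Q^{\rm res}$ of $Q$ has components $\sum\sqrt k\,\cj w_ku_k$ at $u_0$, $\sqrt k\,u_0w_k$ at $u_k$, and $\sqrt k\,\cj u_0u_k$ at $w_k$, for $k\ge1$. Applying \eqref{ibp} to the other triads gives a quadratic map $b$ such that $x=z-b(z)$ solves
\[(i\partial_t-\omega)x=Q^{\rm res}(z)+R(z).\]
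Here $R$ is bilinear in $z$ and $Q(z)$, and the coefficients of $b$ and $R$ are $O(N_\tau^{-1/2})$. Set
\[e_j=2^{-j/2}(j+1)^{\kappa-\frac12},\qquad\|z\|_*=\sup_{j\ge0}e_j^{-1}\sum_{2^{j-1}<|p|\le2^j}|z_p|,\]
where the mode $0$ is counted in the block $j=0$. This norm controls the $\ell^1$ and $X_r$ norms, and convolution is bounded for it. If $\|z\|_*\le3\eps$, then
\[\|\jb p^{\frac12}b\|_*+\|\jb p^{-\frac12}Q\|_*\les\eps^2,\qquad\|R\|_*\les\eps^3 .\]
For the terms of $Q$ with output much smaller than $N_\tau$, we used $\sum_{i\ge j}2^{i/2}e_i^2\les2^{j/2}e_j$.

The components of $x$ at $u_k$ and $w_k$ solve a Hermitian $2\times2$ system, up to $R$ and $O(\sqrt k|u_0||b_k|)$. The resonant term at $u_0$ is $O(\eps^2)$. For small $\eps$, a continuity argument shows that $\|z(0)\|_*\le1.1\eps$ implies $\|z\|_*\le2\eps$ on $[0,1]$.

Let $k_i=2^i-1$. Let $z$ have data $u_{k_i}=\eps e_i$ for $2\le i\le J$, and zero otherwise. Then $u$ stays on odd modes and $w$ on even modes. So $u_0=0$, $Q^{\rm res}(z)=0$, and
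\begin{equation}\label{free}\|e^{i\omega t}z(t)-z(0)\|_*\les\eps^2.\end{equation}
Define
\[\La_j^2=\eps^2\sum_{2\le i\le j}k_ie_i^2\sim\eps^2j^{2\kappa},\qquad\mathbf v_j=\La_j^{-1}(\eps\sqrt{k_i}\,e_i)_{2\le i\le j},\qquad D_j=\eps j^{\frac14}e_j .\]
On the components $(U,W)$ at $u_0$ and $(w_{k_i})_i$, let $\LL_j(U,W)=-i\La_j(\mathbf v_j\cdot\cj W,\ \cj U\mathbf v_j)$. Let $\LL_j$ vanish on the other modes. This operator is symmetric for the real inner product, with eigenvalues $0,\pm\La_j$. The orthogonal projection $\Pi_j$ onto its unstable space $\{(U,-i\cj U\mathbf v_j)\}$ satisfies $\|\Pi_j-\Pi_{j-1}\|\les j^{-1/2}$.

Let $\wt z(0)=z(0)+c_J(1,-i\mathbf v_J)$, $\dl=\wt z-z$, and $Y=e^{i\omega t}(\wt x-x)$. Unlabelled norms in this part are $\ell^2$ norms. We have $\|Y-e^{i\omega t}\dl\|\les\eps\|\dl\|$, so we can choose $c_J\sim D_J$ with $\|\Pi_JY(0)\|=D_J$. Then $\|\dl(0)\|_*\les\eps J^{-1/4}$, and thus $\|\wt z\|_*\le2\eps$ on $[0,1]$. In particular, $\|P_{>2^j}Y\|\les j^{-1/4}D_j$. We claim that, as long as $\|Y\|\le10D_j$,
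\begin{equation}\label{lin1}
\big\|P_{\le2^j}\dot Y-\LL_jY\big\|\les(\eps+j^{-\frac14})\La_jD_j .
\end{equation}
By Young's inequality,
\[\|Q(\wt z)-Q(z)\|_{h^{-1/2}}\les\eps\|\dl\|+\eps\sum_i2^{i/2}e_i\|P_{2^i}\dl\|\les\La_jD_j+\eps^22^{j/2}e_j^2,\]
and the last term is $O(j^{-3/4}\La_jD_j)$. Hence $\|R(\wt z)-R(z)\|\les\eps\La_jD_j$. In $P_{\le 2^j}Q^{\rm res}(\wt z)$, the triads with $k>2^j$ contribute $O(\eps^22^{j/2}e_j^2)$. For $k\le2^j$, the part quadratic in $\dl$ is $O(2^{j/2}D_j^2)=O(j^{-1/4}\La_jD_j)$. By \eqref{free} and $u_0=0$, the linear part gives $\LL_jY+O(\eps\La_jD_j)$. This proves \eqref{lin1}.

Suppose that $\|\Pi_jY\|=D_j$ and $\|(1-\Pi_j)Y\|\le D_j$ at a time $t_j$. This holds for $j=J$ with $t_J=0$. By \eqref{lin1}, at time $t_j+s$ with $0\le s\le\La_j^{-1}$ we have
\[\|\Pi_jY\|=e^{\La_js}D_j,\qquad\|(1-\Pi_j)Y\|\le D_j,\]
up to errors $O((\eps+j^{-1/4})D_j)$. The same is true with $\Pi_{j-1}$ in place of $\Pi_j$. Since $D_{j-1}/D_j\to\sqrt2\in(1,e)$, the hypothesis holds for $j-1$ at some $t_{j-1}\le t_j+\La_j^{-1}$, provided that $\eps$ is small and $j$ is large.

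Fix a large $j_0$ with $\sum_{j\ge j_0}\La_j^{-1}<T$. This is possible because $\kappa>1$. Then $\|\dl(t_{j_0})\|\gtrsim D_{j_0}$ for all large $J$, which proves the proposition for $\g=1$.

\Part{Part 2: The reference solution for $\g\ne1$.}
Now a triad either has three modes of comparable size, or has $|d|\sim N_\tau$. Put $Z_p=e^{i\omega_pt}z_p$ and $[z_p]=\|Z_p\|_{C^{1/2}([0,1])}$. A monomial as in \eqref{ibp} satisfies
\begin{equation}\label{osc}
\Big\|\int_0^te^{i\omega_ps}\MM\,ds\Big\|_{C^{1/2}}\les|c|\,\jb\varphi^{-\frac12}\prod_i[z_{p_i}],
\end{equation}
and likewise on subintervals. Indeed, by subtracting a constant from $f$ on each full period, we bound the integral of $e^{i\varphi s}f$ over an interval of length $h$ by $C(h|\varphi|^{-1/2}+\min(h,|\varphi|^{-1}))\|f\|_{C^{1/2}}$. For a nonresonant triad, the factor in \eqref{osc} is
\begin{equation}\label{gain}
\sqrt k\,\jb{\Omega_\tau}^{-\frac12}\les\jb d^{-\frac12}\les(\jb q/N_\tau)^{\frac12}\qquad\text{for each mode $q$ of $\tau$}.
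\end{equation}

For large $N$, there is a triad with $N\le k\le N^2$ and $|\Omega_\tau|\le8$. To see this, take by Dirichlet's theorem $q\le N^2$ with $\operatorname{dist}(\frac{\g-1}2q,\Z)\le N^{-2}$, and let $k$ be the least multiple of $q$ with $k\ge N$.

We choose $G$ large, then $\eps$ small, and then $k_1$ large. Implicit constants depend only on $\g$. Take triads $\tau_j=(m_j,k_j,n_j)$ with $|\Omega_{\tau_j}|\le8$ and $k_j^G\le k_{j+1}\le k_j^{2G}$, and set
\[\La_j=(\log k_j)^\kappa,\qquad a_j=k_j^{-\frac12}\big(\La_j^2+\tfrac14\Omega_{\tau_j}^2\big)^{\frac12}.\]

A resonant triad $\tau'$ is the \emph{successor} of a resonant triad $\tau$ if $m'=n$. This requires $\g>1$, and then $k=\frac{\g-1}{\g+1}k'+O(1)$. Let $\TT_j$ consist of $\tau_j$, its successor $\tau_j^+$ if there is one, and its successive predecessors as long as they have $k\ge k_j^{1-\eps}$. The modes of these triads form the \emph{cluster} $\CC_j$. They have sizes between $ck_j^{1-\eps}$ and $Ck_j$, and two of the same type are at distance $\gtrsim k_j^{1-\eps}$. We use the clusters with $j\le J$, denote their union by $\CC$, and put $\CC_{J+1}=\emptyset$.

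Write the triads of $\TT_j$ as $(p_{i-1},q_i,p_i)$, $1\le i\le s$. The system formed by these triads alone, written as $\dot Z=F_j(t,Z)$, conserves the Manley-Rowe seminorms
\[I_i=\Big(|w_{q_i}|^2+\sum_{l\ge i}|u_{p_l}|^2\Big)^{\frac12},\qquad0\le i\le s .\]
Here and below, undefined terms are zero. The system has the equilibrium $Z^j$ with $Z^j_{n_j}=a_j$ and all other components zero. A solution of \eqref{eq} satisfies on $\CC_j$
\begin{equation}\label{forced}
Z(t)=Z(0)+\int_0^tF_j(t',Z)\,dt'+\NN(t),
\end{equation}
where $\NN$ is the contribution of all other triads. Suppose that
\begin{equation}\label{Nsmall}
\sum_{p\in\CC_j}\|\NN_p\|_{C^{1/2}}\le k_j^{-0.9}
\end{equation}
and that all $I_i\le2a_j$ at some time. While all $I_i\le3a_j$, the function $Z-\NN$ solves the unforced system up to $O(\La_jk_j^{-0.9})$. By continuity,
\begin{equation}\label{Ivar}\text{each $I_i$ varies by at most $k_j^{-0.8}$ on $[0,1]$.}\end{equation}
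We call a truncated solution \emph{admissible} if its datum is supported in $\CC$ and satisfies $|I_i-I_i(Z^j)|\le k_j^{-0.55}$ for all $i$ and $j\le J$. We assume $N_*\ge k_{J+1}$.

\begin{lemma}\label{LEM:str}
An admissible solution satisfies \eqref{Nsmall}, \eqref{Ivar}, $|z_p|\le2a_j$ on $\CC_j$, and
\begin{equation}\label{str}
\begin{gathered}
\sum_{p\in\CC_j}[z_p]\le k_j^{-\frac12+\eps},\qquad S':=\sum_{p\notin\CC}\jb p^{1-4\eps}[z_p]\le k_1^{-\eps},\\
S:=\sum_p\jb p^{\frac12-2\eps}[z_p]\les k_1^{-\eps}.
\end{gathered}
\end{equation}
For $Ck_j\le N\les k_{j+1}^{1-2\eps}$, the $C^{1/2}$ norms of the contributions of the individual triads to the $Z_p$ with $|p|\sim N$ add up to $O(N^{-3/2+8\eps})$.
\end{lemma}

\begin{proof}
We argue by continuity in the length of the time interval, assuming \eqref{Nsmall} and the bound on $S'$. Then \eqref{Ivar} and \eqref{forced} give the bounds on $\CC_j$, and hence the bound on $S$.

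Put $\NN_p=Z_p$ for $p\notin\CC$, and consider $\sum\jb p^{1-4\eps}\|\NN_p\|_{C^{1/2}}$. For a nonresonant triad with inputs $q,q'$, \eqref{gain} gives $\jb p^{1-4\eps}\jb d^{-1/2}\les(\jb q\jb{q'})^{1/2-2\eps}$. These triads contribute $O(S^2)$.

A resonant triad outside $\bigcup\TT_j$ has at most one mode in $\CC$. If it has one, say in $\CC_j$, then either $k<k_j^{1-\eps}$, or that mode is the mode $n$ of $\tau_j^+$. In the second case its amplitude is at most $I_s\le2k_j^{-0.55}$. So $\sqrt k|z_q|\les k_1^{-\eps/3}$ for each mode $q$ of the triad, and these triads contribute $O(k_1^{-\eps/3}S')$. The total is $O(k_1^{-4\eps/3})$, which improves both assumptions.

In the last assertion, no cluster mode has size $\sim N$. Resonant triads contribute $O(N^{1/2}N^{-2+8\eps})$. Nonresonant triads with $N_\tau\sim N$ contribute $O(N^{-1+4\eps}N^{-1/2+2\eps})$ by \eqref{gain}. Those with $N_\tau\sim N'\gg N$ have $|d|\sim N'$ and contribute $O(N'^{-3/2+4\eps})$.
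\end{proof}

In particular, $\|z(t)\|_{X_r}^2\les k_1^{-2\eps}+\sum_j(\log k_j)^{2\kappa-2r}$, which is as small as we wish.

Let $\LL_j(t)$ be the linearization of $F_j$ at $Z^j$, and let $\Omega=\Omega_{\tau_j}$. On the modes $(m_j,k_j)$ it is
\[(Z_{m_j},Z_{k_j})\mapsto-i\sqrt{k_j}\,a_je^{-i\Omega t}(\cj Z_{k_j},\cj Z_{m_j}).\]
Choose unimodular $\sigma_\pm$ with $\sigma_\pm^2(\pm\La_j-i\Omega/2)=-i\sqrt{k_j}\,a_j$. Then $\sigma_\pm^2$ is close to $\mp i$. So
\[(Z_{m_j},Z_{k_j})=e^{-i\Omega t/2}\sum_\pm\sigma_\pm(x^\pm,\cj{x^\pm})\]
defines uniformly equivalent coordinates $x^\pm\in\mathbb C$, in which the linearized flow is $\dot x^\pm=\pm\La_jx^\pm$. Let $\mathbf e_j^\pm(t)$ be the vector with $x^\pm=1$ and all other coordinates zero. On the modes $k$ and $n$ of $\tau_j^+$, $\LL_j$ is skew-adjoint. It vanishes on all remaining modes.

Define times by
\[t_J=0,\qquad t_{j-1}=t_j+\La_j^{-1}\log(k_{j+1}^3k_j^{-20}).\]
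Since $\kappa>1$, we may assume $\sum_j3\La_j^{-1}\log k_{j+1}\le T$.

\begin{lemma}\label{LEM:ref}
There is an admissible solution $z$ such that, for each $j\le J$, we have $|I_i-I_i(Z^j)|\les k_j^{-0.6}$ and
\begin{equation}\label{ref}
\sum_{p\in\CC_j}\sup_{[t_j,1]}\Big|\big(Z-Z^j-k_j^{-0.6}e^{-\La_j(t-t_j)}\mathbf e_j^-\big)_p\Big|\les k_j^{-0.7}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $(\NN_p)_{p\in\CC}$ with $\NN(0)=0$ which satisfy \eqref{Nsmall} for all $j$ form a convex set, compact in the uniform norm. Given such an $\NN$, solve the forced system \eqref{forced} on $[t_j,1]$ with the following conditions on $Z-Z^j$: $x^+(1)=0$, $x^-(t_j)=k_j^{-0.6}$, and all other coordinates vanish at $t_j$.

We integrate $x^+$ backward and the other coordinates forward, so all propagators are bounded. On a ball of radius $Ck_j^{-0.6}$, the quadratic term is $O(k_j^{-0.7})$, with Lipschitz constant $O(k_j^{-0.1})$. After an integration by parts, $\NN$ contributes $O(\La_jk_j^{-0.9})$. The contraction principle gives a solution satisfying \eqref{ref}, which depends continuously on $\NN$.

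By \eqref{Ivar}, this solution extends back to $t=0$ with the stated bound on $I_i$. Its values at $t=0$, for $j\le J$, form an admissible datum. By Lemma \ref{LEM:str}, the truncated solution with this datum produces a new $\NN$ in the same set. Schauder's theorem gives a fixed point. At a fixed point, the two solutions agree on $\CC$ by uniqueness for \eqref{forced}.
\end{proof}

\Part{Part 3: The effect of a cluster on lower frequencies.}
Fix $j\le J$ and set
\[L=k_j,\quad K=k_{j+1},\quad M=K^{1-2\eps},\quad M_1=K^{1-3\eps},\quad W_p=\min(1,L/\jb p)^{7/4}.\]
We write $A\lea A'$ for $A\les K^{C\eps}A'$ with an absolute constant $C$. By the choice of $\eps$, all such factors $K^{C\eps}$ are at most $L^{0.001}$. Let $Q^M$ be the part of $Q$ with $N_\tau\le M$. We call a forcing term $\mathcal E$ \emph{negligible} if
\[\sum_{|p|\le M}W_p\Big\|\int_0^te^{i\omega_ps}\mathcal E_p\,ds\Big\|_{C^{1/2}}\lea K^{-3}.\]

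\begin{lemma}\label{LEM:eff}
There is a polynomial map $b$, with values supported in $|p|\le M_1$, such that for admissible $z,\wt z$,
\begin{equation}\label{b}
\sum_p\sup_t|b_p|\lea K^{-2},\quad\sum_p[b_p]\lea K^{-\frac32},\quad\|b(z)-b(\wt z)\|_{\ell^1}\le K^{-1}\|z-\wt z\|_{\ell^1},
\end{equation}
and $y=P_{\le M}z-b(z)$ solves
\[(i\partial_t-\omega_p)y_p=Q^M_p(y)+\Theta_py_p+\mathcal E_p\]
with $\mathcal E$ negligible. Here $\Theta_n=\theta_0+\theta_1n$ on $u$-modes and $\Theta_k=(\theta_1+\theta_2)k$ on $w$-modes, for real functions $\theta_i(t)$ with $|\theta_0|+K|\theta_1|+K|\theta_2|\lea K^{-2}$. Moreover,
\begin{equation}\label{shift}
\theta_2=\theta_*+\operatorname{sgn}(\g-1)\sum_i\Gamma_i|w_{q_i}|^2+O(K^{-3.04}).
\end{equation}
The sum is over the $w$-modes of $\CC_{j+1}$, and the constants $\theta_*$ and $\Gamma_i\sim q_i^{-2}$ are independent of $z$.
\end{lemma}

\begin{proof}
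Call a mode \emph{low} if its size is at most $2M_1$, and \emph{high} otherwise. Call a high mode \emph{main} if it belongs to $\CC_{j+1}$, and \emph{minor} otherwise. By \eqref{str},
\begin{equation}\label{sizes}
\sum_{|q|\le M}\jb q^{\frac12}[z_q]\lea1,\qquad\sum_{\rm main}[z_q]\lea K^{-\frac12},\qquad\sum_{\rm minor}\jb{q/K}^{\frac14}[z_q]\lea K^{-1},
\end{equation}
and $\sum\jb q^{-2\eps}\sup_t|Q_q|\les S^2\les1$.

We have to treat $Q-Q^M$. For $M_1<|p|\le M$ we have $W_p\le K^{-3/2}$. There, $Q_p-Q_p^M$ is negligible by the last assertion of Lemma \ref{LEM:str}, and $\Theta_py_p$ is negligible as well.

For $|p|\le M_1$, both inputs have size $\sim N=N_\tau>M$. The quotient $\sqrt k/|\Omega_\tau|$ is $O(N^{-3/2})$ if $p$ is a $u$-mode, and $O(p^{-1/2}N^{-1})$ if $p$ is a $w$-mode. Apply \eqref{ibp}, and let $b^{(1)}$ be the sum of the terms $\MM/\varphi$. It satisfies \eqref{b}. Since
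\[Q^M(z)=Q^M(y)+2Q^M(z,b)-Q^M(b),\]
and $Q^M(b)$ and $\Theta b$ are negligible by \eqref{b}, we are left with the cubic terms $-\MM'/\varphi$ and $2Q^M(z,b^{(1)})$. The latter have coefficients $O(N^{-1})$, and are negligible when the output exceeds $M_1$. In every remaining cubic monomial, the output satisfies $|p|\le M_1$ and at least two inputs are high. We estimate these monomials by \eqref{osc} and \eqref{sizes}.

\smallskip\noindent\emph{Case 1: one low input $q$ and two high inputs $P,P'$.} Here $|P|$ and $|P'|$ are $N(1+o(1))$. If $P,P'$ have the same type, then so do $p,q$, and the coefficient is $O(\jb q^{1/2}N^{-1})$. In all cases it is $O(N^{-1/2})$.

Suppose that $P,P'$ have different types or carry the same sign $\pm$. Then $|\varphi|\sim N^2$, because $\g\ne1$. Apply \eqref{ibp} again, let $b^{(2)}$ be the sum of the new terms $\MM/\varphi$, and put $b=b^{(1)}+b^{(2)}$. The coefficients are now $O(N^{-5/2})$. So $b^{(2)}$ satisfies \eqref{b}, and $\sum\sup_t|b_p^{(2)}|\lea K^{-7/2}$. Thus $Q^M(z,b^{(2)})$ is negligible. The quartic terms retain an undifferentiated high factor, so they are negligible too.

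Otherwise the monomial contains $z_P\cj z_{P'}$ with $P,P'$ of the same type, and
\[\varphi=\omega_P-\omega_{P'}+O(M_1|P-P'|).\]
If $P\ne P'$, then $|\varphi|\gtrsim N$, and one of $P,P'$ is minor since $|P-P'|\le3M_1$. The total is $\lea K^{-1}K^{-1/2}K^{-3/2}$. The terms with $P=P'$ minor total $\lea K^{-1}K^{-2}$. The terms with $P=P'$ main, for which $q=p$, are computed below.

\smallskip\noindent\emph{Case 2: three high inputs, and $p$ is a $w$-mode.} Up to the weights $\jb{q/K}^{1/4}$ in \eqref{sizes}, the coefficient is $\lea K^{-1/2}$. Terms with two or more minor inputs are negligible. It suffices to show that $|\varphi|\gtrapprox K$ if two inputs are main, and that $|\varphi|\gtrapprox K^2$ if all three are.

The inputs are $u$-modes $m,n$ and a $w$-mode $k$ with $|n-m-k|=p\ge1$, and $|\varphi|=|n^2-m^2-\g k^2|+O(p^2)$. Keep two main inputs and move the third by $p$, so as to obtain a triad $\tau'$.

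If $\tau'\in\TT_{j+1}$, the third input is minor. Moving it changes its frequency $\omega$ by at least $(1-o(1))\min(|1-\g|,2\g)\,pk'$, while $|\Omega_{\tau'}|<c_\g k'$. Hence $|\varphi|\gtrsim k'\gtrapprox K$.

If $\tau'\notin\TT_{j+1}$, compare it with the triad of $\TT_{j+1}$ having the same $k$ (if $k$ was kept) or the same $n$ (if $m,n$ were kept). By \eqref{d} and the separation of cluster modes, $|d_{\tau'}|\gtrsim K^{1-\eps}$ and $k'\gtrsim K^{1-\eps}$. So $|\varphi|\ge|\Omega_{\tau'}|-CM_1K\gtrsim K^{2-2\eps}$.

\smallskip\noindent\emph{Case 3: three high inputs, and $p$ is a $u$-mode.} With the same weights, the coefficient is $\lea K^{-1}$. So only terms with three main inputs matter. We show that they have $|\varphi|\gtrsim K^{2-2\eps}$, ignoring errors $O(M_1K)$.

For $u_a\cj u_{a'}u_{a''}$, we have $|\varphi|=2|p-a||p-a''|$. For $u_aw_k^\pm w_{k'}^\pm$ with $k\ge k'$, we have
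\[\varphi\approx(\pm k\pm k')^2+\g(\pm k^2\pm k'^2).\]
The case of two plus signs is clear. For opposite signs, $k\ne k'$ since $a$ is high. Then $\g>1$, and the modulus is at least $(\g-1)(k-k')k$. For two minus signs and $k'<k$, again $\g>1$, and $k'/k\le\frac{\g-1}{\g+1}+o(1)$. Thus $\varphi/k^2\le-\frac{(\g-1)^2}{\g+1}+o(1)$. For two minus signs and $k'=k$, we get $\varphi\approx(4-2\g)k^2$ and $a=2k+p$. This cannot occur when $\g=2$, since the main $u$-modes then have the form $3^ik/2$, $i\in\Z$.

\smallskip\noindent\emph{The main term.} By \eqref{ibp}, each triad containing $p$ and a main mode $P$ contributes $\pm d^{-1}|z_P|^2z_p$. The sign is $+$ if $p$ or $P$ is the mode $n$ of the triad, and $-$ otherwise. The coefficients of $|z_P|^2z_p$, and their derivatives in $p$ at $p=0$, are as follows, with $\pm$ the sign of $P$:
\[\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c}
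\text{types of }(p,P)&\text{coefficient}&\text{derivative}\\\hline
(u,w)&\frac1{2p-(1+\g)P}-\frac1{2p+(1-\g)P}&\frac{8\g}{(1-\g^2)^2P^2}\\
(u,u)&\frac1{(1\mp\g)P+(1\pm\g)p}&-\frac{1\pm\g}{(1\mp\g)^2P^2}\\
(w,u)&\frac1{2P-(1+\g)p}-\frac1{2P+(1-\g)p}&\frac1{2P^2}
\end{array}\]
The last coefficient vanishes at $p=0$. The Taylor remainders are $O(p^2|P|^{-3})$, and their weighted total is $\lea L^2K^{-4}$. We obtain $\Theta_p$ of the stated form, with
\begin{gather*}
\theta_2=\sum_ic(p_i)|u_{p_i}|^2-\sum_ic'(q_i)|w_{q_i}|^2,\\
c(P)=\frac{3+\g^2}{2(1\mp\g)^2P^2},\qquad c'(q)=\frac{8\g}{(1-\g^2)^2q^2}.
\end{gather*}
Substitute $|u_{p_i}|^2=I_i^2-I_{i+1}^2-|w_{q_i}|^2+|w_{q_{i+1}}|^2$. By admissibility and \eqref{Ivar}, the terms with $I_i$ give $\theta_*+O(K^{-3.04})$. Since $p_i=\frac{\g+1}2q_i+O(1)$ and $p_{i-1}=\frac{\g-1}2q_i+O(1)$, the coefficient of $|w_{q_i}|^2$ is
\[c(p_{i-1})-c(p_i)-c'(q_i)=\frac{1+o(1)}{q_i^2}\times\begin{cases}-8\g(1-\g^2)^{-2},&\g<1,\\16\g(\g+1)^{-1}(\g-1)^{-4},&\g>1.\end{cases}\]
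This proves \eqref{shift}.
\end{proof}

\Part{Part 4: The cascade.}
Let $z$ be given by Lemma \ref{LEM:ref}, and let $\wt z$ be the admissible solution with datum $z(0)+k_{J+1}^{-3}k_J^{0.4}\mathbf e_J^+(0)$. We prove by downward induction on $j=J,\dots,1$ that
\begin{equation}\label{ind}
\begin{gathered}
\|\wt z(t_{j-1})-z(t_{j-1})\|_{\ell^1}\le k_j^{-3},\\
|\wt w_{k_j}(t_j^*)|\ge k_j^{-\frac12-2\eps}\quad\text{for some }t_j^*\in[t_{j-1},\,t_{j-1}+20\La_j^{-1}\log k_j].
\end{gathered}
\end{equation}
Since $t_1^*\le T$ and $|w_{k_1}(t_1^*)|\les k_1^{-0.6}$, the case $j=1$ proves Proposition \ref{PROP:ill}.

Fix $j$, write $\La=\La_j$, and assume \eqref{ind} for $j+1$ if $j<J$. Apply Lemma \ref{LEM:eff} to $z$. Multiply the $u$-modes of $y$ by $\exp(i\int_{t_j}^t(\theta_0+\theta_1n))$ and its $w$-modes by $\exp(ik\int_{t_j}^t\theta_1)$. This is a phase rotation and a translation, so it commutes with $Q^M$. The factors differ from $1$ by $\lea K^{-2}$ in Lipschitz norm, and they preserve negligibility. Do the same for $\wt z$, and keep the names $y,\wt y$. Of $\Theta$, only $\theta_2k$ remains.

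Set $\dl=e^{i\omega t}(\wt y-y)$, $\zeta=\frac12(y+\wt y)$, and $Y=e^{-\La(t-t_j)}\dl$. Let $t_j^*$ be the first time after $t_j$ at which $\sum W_p|\dl_p|=L^{-1/2-\eps}$, or $t_j+3\La^{-1}\log K$ if that comes first. On $I=[t_j,t_j^*]$, we use
\[\|Y\|=\sum_pW_p\sup_I|Y_p|,\qquad\|Y\|'=\sum_pW_p\|Y_p\|_{C^{1/2}(I)},\qquad E=K^{-3}L^{0.31}.\]
We arrange the difference of the two equations as
\begin{equation}\label{Yeq}
\dot Y=(\LL_j-\La)Y+\dot\GG+\PP Y+\dot\RR,\qquad\RR(t_j)=0,
\end{equation}
with the following terms.

\smallskip\noindent\emph{The source $\GG$.} Let $j<J$. By \eqref{shift}, and \eqref{ref} for $\CC_{j+1}$,
\[\wt\theta_2-\theta_2=\operatorname{sgn}(\g-1)f+O(K^{-3.04}),\qquad0\le f:=\sum_i\Gamma_i|\wt w_{q_i}|^2\lea K^{-3}.\]
This multiplies $ky_k$. By \eqref{ref}, \eqref{str} and \eqref{b}, the sequence $(ky_k)$ equals the part coming from $\mathbf e_j^-$ up to $O(L^{0.3})$ in $\|\cdot\|$. Let $\GG$ be supported on the $w$-mode $k_j$, with $\GG(t_j)=0$ and
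\[\dot\GG=-i\operatorname{sgn}(\g-1)\,\sigma_-e^{-i\Omega t/2}L^{0.4}f(t)e^{-2\La(t-t_j)},\qquad\Psi:=\int_I|\dot\GG|\,dt .\]
The rest of $(\wt\theta_2-\theta_2)ky_k$ and the negligible terms go into $\RR$. They contribute at most $E$ to $\|\RR\|'$.

If $j=J$, then $\theta_2=\wt\theta_2=0$, and we take $\Psi=K^{-3}L^{0.4}$ and $\GG\equiv\Psi\mathbf e_J^+(0)$. In both cases
\[\|\GG\|\les\Psi,\qquad\Psi+\|\GG\|'\lea K^{-3}L^{0.4},\qquad\|(Y-\GG)(t_j)\|_{\ell^1}\le E .\]
The last bound follows from \eqref{b} and \eqref{ind}.

\smallskip\noindent\emph{The term $\PP Y$.} It consists of $\wt\theta_2kY_k$, the resonant part of $2Q^M(\zeta,\cdot)$ not included in $\LL_j$, and the nonresonant triads with $N_\tau\le\La^2$. On $\CC_j$ we have $e^{i\omega t}\zeta=Z^j+O(L^{-1/2-\eps})$. Lower clusters give coefficients $O(\La_{j-1})=O(\La/G)$, and the other modes give $O(1)$. Each mode lies in at most two resonant triads. The nonresonant triads give an operator of norm $O(\La k_1^{-\eps})$. Hence
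\[\|\PP Y\|\les G^{-1}\La\|Y\|,\qquad|x^+(\PP Y)|\les L^{-\eps}\|Y\|.\]
The second bound holds because every resonant triad containing $m_j$ or $k_j$ belongs to $\TT_j$.

\smallskip\noindent\emph{The remainder $\RR$.} It also receives the nonresonant triads with $N_\tau>\La^2$. Consider one with output $p$ and inputs $\zeta_q$, $Y_{p'}$. If $W_p\les W_{p'}$, then \eqref{gain} and $\sum\jb q^{1/3}[\zeta_q]\les1$ give a gain $N_\tau^{-1/3}$. Otherwise $|q|\sim|p'|\sim|d|\sim N\gg L$. Lemma \ref{LEM:str} and \eqref{b} then give
\[\sum_{|q|\sim N}\jb d^{-\frac12}[\zeta_q]\les N^{-1.9}\les L^{-1}W_{p'}.\]
So these triads define an operator of norm $O(\La^{-2/3})$ for $\|\cdot\|'$. On $\GG$, which has frequency $\sim L$, it gains $L^{-1/3}$.

\smallskip
Now put $U=Y-\GG-\RR$. Then $\|\dot U\|\les\La\|Y\|$, so $\|U\|'\les\La^{1/2}(\|U\|+\|Y\|)$ by interpolation. From $\|\RR\|'\les\La^{-2/3}(\|U\|'+\|\RR\|')+E$ we obtain
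\[\|\RR\|'\les\La^{-1/6}(\|Y\|+\Psi)+E .\]
In every coordinate except $x^+$, the flow of $\LL_j-\La$ decays at rate at least $\La$. By Duhamel's formula for $U$, these coordinates of $Y$ have norm $O(E+\Psi+\|\RR\|+G^{-1}\|Y\|)$. In the coordinate $x^+$, the first term of \eqref{Yeq} drops out. Integrating $x^+(\dot\RR)$ by parts, we get
\[x^+(Y(t))=x^+(\GG(t_j))+\int_{t_j}^tx^+(\dot\GG)\,dt'+O\big(E+\|\RR\|+L^{-\eps}\|Y\|\big).\]
Since $f\ge0$, the number $x^+(\dot\GG)$ has constant argument, and its modulus is $\sim|\dot\GG|$. So there is no cancellation in the integral. For $G$ and $k_1$ large, we conclude that
\begin{equation}\label{final}
\|Y\|\les\Psi+E\le K^{-3}L^{\frac12},\qquad|x^+(Y(t_j^*))|\ge c\Psi-CE .
\end{equation}

The first bound shows that $t_j^*\ge t_{j-1}$ and $\sum W_p|\dl_p(t_{j-1})|\le L^{-19}$. Returning from $y,\wt y$ to $z,\wt z$ costs at most $K^{-1}$. So the modes $|p|\le L^8$ contribute $O(L^{-6})$ to $\|(\wt z-z)(t_{j-1})\|_{\ell^1}$. The other modes contribute $O(L^{-7/2})$ by \eqref{str}. This proves the first half of \eqref{ind}.

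Next, we claim that $\Psi\ge K^{-3}L^{0.37}$. This is clear for $j=J$. For $j<J$, the induction hypothesis and the $C^{1/2}$ bound in \eqref{str} give $f\gtrapprox K^{-3}$ on $[t_{j+1}^*,t_{j+1}^*+K^{-7\eps}]$. Because $\kappa>1$ and $G$ is large,
\[\La(t_{j+1}^*-t_j)\le20\,\La_j\La_{j+1}^{-1}\log K\le20\,G^{1-\kappa}\log L\le0.01\log L .\]
That interval therefore lies in $[t_j,t_{j-1}]\subset I$, and $e^{-2\La(t-t_j)}\gtrsim L^{-0.02}$ on it. The claim follows.

Thus $\Psi\gg E$, and \eqref{final} gives $|x^+(Y(t_j^*))|\gtrsim\Psi\gtrsim\|Y\|$. If $t_j^*=t_j+3\La^{-1}\log K$, this would give $|x^+(\dl(t_j^*))|\gtrsim L^{0.37}$, contrary to the definition of $t_j^*$. So $t_j^*$ is the exit time, and $|x^+(\dl(t_j^*))|\gtrsim L^{-1/2-\eps}$. By \eqref{ref},
\[|\wt u_{m_j}(t_j^*)|+|\wt w_{k_j}(t_j^*)|\gtrsim L^{-\frac12-\eps}.\]
Finally, if $n_j=p_i$, then $|\wt u_{m_j}|^2-|\wt w_{k_j}|^2\le I_{i-1}^2-I_i^2=O(L^{-1.04})$. Hence $|\wt w_{k_j}(t_j^*)|\gtrsim L^{-1/2-\eps}$, which gives the second half of \eqref{ind}. This completes the proof of Proposition \ref{PROP:ill} and of Theorem \ref{THM:ill}. \qed

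\end{document}
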